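\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand\bbox{\hfill$\blacksquare$\bigbreak}
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\claim}[2]{\medskip\noindent(#1) {\em #2}\medskip\par\noindent}
\newcommand{\mac}{\mathcal}
\def\dist{\operatorname{dist}}
\newtheorem{thm}{}[section]

\title{Distant paths up to a polylogarithmic factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S,T$ be sets of vertices in an $n$-vertex graph, and suppose there are no $k$ paths between $S$ and $T$ that pairwise have distance more than $c$. The ``weak coarse Menger conjecture'' predicted that $S$ can then be separated from $T$ by a bounded number of balls of bounded radius. This is false even for graphs of bounded degree, where $\Omega(\log n)$ balls may be needed. We prove that for bounded degree the failure is never more than polylogarithmic: there is always a separator with $k^2(\log n)^{O(1)}$ vertices. For arbitrary graphs, we prove that $O(k^2n^{\varepsilon})$ balls of radius $O(c/\varepsilon)$ suffice, for every $\varepsilon>0$. Neither theorem assumes a drawing or an excluded minor. The first also gives a randomized polynomial-time algorithm that finds the paths or the separator.
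\end{abstract}

\section{Introduction}

How many paths can be routed between two sets of vertices of a graph, if the paths must keep well away from one another? When they need only be vertex-disjoint, Menger's theorem~\cite{menger} gives the answer in terms of separators. Much of structural graph theory rests on that theorem, and so a substitute for distant paths has been one of the main goals of coarse graph theory~\cite{gp}. In this paper we prove approximate substitutes that need no topological or structural hypothesis.

Graphs are finite and simple unless we call them multigraphs, and logarithms are to base two. An {\em $S$-$T$ path} is a path with first vertex in $S$ and last vertex in $T$; it may have only one vertex. We write $\dist(X,Y)$ for the distance between two vertices, sets or subgraphs. The {\em ball} $N^r[v]$ is the set of vertices at distance at most $r$ from $v$, and $N[X]$ is the set of vertices at distance at most one from $X$. Two sets or subgraphs are {\em anticomplete} if their distance is at least two.

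Albrechtsen, Huynh, Jacobs, Knappe and Wollan~\cite{ahjkw}, and Georgakopoulos and Papasoglu~\cite{gp}, conjectured that if there are no $k$ pairwise distant $S$-$T$ paths, then $k-1$ balls of bounded radius meet all $S$-$T$ paths. They proved this for $k=2$. Nguyen, Scott and Seymour~\cite{counterex} disproved it for $k=3$, and proposed a weaker statement.

\begin{thm}\label{weak}
{\bf False conjecture (weak coarse Menger conjecture):} For all $k,c\ge1$ there are $m,\ell$ such that, for every graph $G$ and all $S,T\subseteq V(G)$, either
\begin{itemize}
\item there are $k$ $S$-$T$ paths, pairwise at distance more than $c$; or
\item some $m$ balls of radius $\ell$ together meet every $S$-$T$ path.
\end{itemize}
\end{thm}

They later disproved this as well~\cite{as4}, and attention moved to restricted classes. With $k-1$ balls, the statement holds for bounded path-width~\cite{as5}, and for plane graphs with $S\cup T$ on the infinite region~\cite{as6}; the latter paper was our starting point. The weak form holds on every fixed surface (Bla\v{z}ej, Pilipczuk and Protopapas~\cite{bpp}) and in every proper minor-closed class (Liu~\cite{liu}). Albrechtsen~\cite{alb} proved a version for hyperbolic graphs and finitely presented groups.

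The other natural candidate was the class of graphs of bounded degree. There \ref{weak} holds for $c=1$, by theorems of Gartland, Korhonen and Lokshtanov~\cite{gkl} and of Hendrey, Norin, Steiner and Turcotte~\cite{hnst}, and it was conjectured to hold for all $c$~\cite{hnst,as4}. This too has now been refuted. For each $h$, Distel, Gorsky, Hendrey, Hickingbotham, Lehner, Steiner, Wiederrecht and Yip~\cite{dgh} construct a graph with $2^{h+1}-1$ vertices and maximum degree at most five that has $h+1$ disjoint $S$-$T$ paths, but no three $S$-$T$ paths pairwise at distance more than two.

So any true version of \ref{weak} must depend on the number $n$ of vertices, and for bounded degree it needs at least $\Omega(\log n)$ balls. How much worse can things be? For bounded degree, Tur\'an's theorem shows that $O(\sqrt{kn})$ disjoint paths include $k$ distant ones, and we know of no better published bound when $c\ge2$ and $k\ge3$. Our first theorem says that the example of~\cite{dgh} is extremal, apart from the power of the logarithm.

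\begin{thm}\label{degree}
There is an absolute constant $C$ with the following property. Let $k,c\ge1$, let $G$ be a graph with $n\ge2$ vertices and maximum degree at most $\Delta$, and let $S,T\subseteq V(G)$. Then either
\begin{itemize}
\item there are $k$ $S$-$T$ paths, pairwise at distance more than $c$; or
\item some set of at most $Ck^2(\Delta+1)^{100c}(\log n)^{74}$ vertices meets every $S$-$T$ path.
\end{itemize}
\end{thm}

We have not tried to optimize the constants. Our second theorem applies to all graphs.

\begin{thm}\label{general}
There is an absolute constant $C$ with the following property. Let $k,c,m\ge1$ be integers, let $G$ be a graph with $n\ge2$ vertices, and let $S,T\subseteq V(G)$. Then either
\begin{itemize}
\item there are $k$ $S$-$T$ paths, pairwise at distance more than $c$; or
\item some set of at most $Ck^2n^{2/m}(\log n)^{75}$ balls of radius $600mc$ meets every $S$-$T$ path.
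\end{itemize}
\end{thm}

Thus, for each fixed $\varepsilon>0$, it is enough to use $O(k^2n^\varepsilon)$ balls of radius $O(c/\varepsilon)$, and this radius depends on neither $k$ nor $n$. Earlier Menger-type theorems with $n$-dependent bounds are due to Chudnovsky, Codsi, Ajaykrishnan and Lokshtanov~\cite{ccal}. They concern anticomplete paths in graphs with an excluded complete bipartite induced minor.

Both theorems follow from one statement. Let $P_1,\dots,P_K$ be paths, not necessarily disjoint or even distinct. We call this family {\em $(r,\Lambda)$-sparse} if $\sum_{i}|V(P_i)\cap N^r[v]|\le\Lambda$ for every vertex $v$.

\begin{thm}\label{core}
There is an absolute constant $C$ with the following property. Let $k,c,\Lambda\ge1$ be integers, and let $G$ have $n\ge2$ vertices. If $G$ has a $(100c,\Lambda)$-sparse family of at least $C\Lambda k^2(\log \Lambda n)^{74}$ $S$-$T$ paths, then it has $k$ $S$-$T$ paths pairwise at distance more than $c$.
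\end{thm}

The difficulty is familiar from the counterexamples. If two paths come close, one would like to join them by a short path and reroute; but the short path may come close to something else, and the repairs never end. We arrange for them to end after two steps. In section~\ref{sec:hubs} we reorganize the given paths into a highly edge-connected network, in which each edge is close to few others. In section~\ref{sec:sample} we keep a sparse random set of its edges. Karger's method~\cite{karger} shows that the cuts survive, and now a short joining path is rarely close to anything else. This reduces the problem to finding anticomplete paths in an auxiliary graph of logarithmic degree, which we do in section~\ref{sec:anti}. The three theorems are deduced in section~\ref{sec:main}.

We use three standard results.
\begin{itemize}
\item {\em Chernoff's bounds} (see~\cite{mu}). Let $Z$ be a sum of independent random variables with values in $[0,b]$. If $z\ge6\,\mathbb EZ$ then $\Pr(Z\ge z)\le2^{-z/b}$. If $b=1$ then $\Pr(Z\le \mathbb EZ/2)\le e^{-\mathbb EZ/8}$.
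\item {\em Counting cuts} (Karger and Stein~\cite{ks}). For each integer $j\ge1$, an $M$-edge-connected multigraph with at most $\nu$ vertices has at most $\nu^{2j}$ cuts with at most $jM$ edges.
\item {\em Tree-partitions} (\cite{do}; see also~\cite{wood}). If a graph has tree-width at most $w$ and maximum degree at most $D$, where $w\ge3$ and $D\ge1$, then its vertex set can be partitioned into parts of size at most $24wD$, indexed by the nodes of a tree, so that every edge lies within a part or joins two parts whose nodes are adjacent.
\end{itemize}

\section{Hubs and links}\label{sec:hubs}

We begin by building the network. Whenever a stretch of one path is close to too many others, we make it into a junction. This limits how crowded the remaining stretches can be, and each new junction is highly connected to the rest.

\begin{thm}\label{hubs}
Let $G$ have $n$ vertices, let $P_1,\dots,P_K$ be a $(100c,\Lambda)$-sparse family of $S$-$T$ paths, and let $M$ be an integer with $8\Lambda\le M\le K$. Then there is a loopless multigraph $\Gamma$ with two distinguished vertices $s,t$, whose other vertices are called {\em hubs} and whose edges are called {\em links}, and each hub and link can be represented by a connected subgraph of $G$, so that the following hold (distances are in $G$).
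\begin{enumerate}
\item[{\rm(a)}] Every cut of $\Gamma$ has at least $M$ links, and every cut separating $s$ from $t$ has at least $K$. Every hub has degree at most $3M$, and there are at most $4\Lambda n$ links.
\item[{\rm(b)}] Distinct hubs have distance at least $40c$. Each link meets the hubs incident with it, and has distance more than $8c$ from all other hubs. Links incident with $s$ meet $S$, and links incident with $t$ meet $T$.
\item[{\rm(c)}] Each link has distance at most $8c$ from at most $2M$ other links.
\item[{\rm(d)}] Each ball of radius $8c$ meets at most $4\Lambda$ links.
\end{enumerate}
\end{thm}
\Proof Let $\mu=8c$ and $R=5\mu$. We build $\Gamma$ in stages. Hubs will be paths of $G$. Each link will have a first and a last end in $\Gamma$, and will consist of a {\em core}, which is a subpath of a specified $P_i$, and at most two {\em stems}. If its first end is $s$, then the first vertex of its core is in $S$. Otherwise its first end is a hub, and the link has a stem, a path of length at most $R$, from the first vertex of the core to that hub. The same applies to the last end, with $t,T$ in place of $s,S$. Initially there are no hubs, and there are $K$ links from $s$ to $t$, with cores $P_1,\dots,P_K$.

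A link is {\em free} if its core has distance at least $R$ from every hub, and {\em tied} otherwise. The core of a tied link will always be a single vertex. Let $Q$ be a subpath of the core of a free link. We say that $Q$ {\em catches} a link $L$ if either $L$ is free and its core has distance less than $R$ from $Q$, or $L$ is tied and its core has distance at most $2\mu$ from $Q$.

If some such path catches at least $M$ links, choose a minimal one, $A$, and make it a new hub. Each link caught by $A$ is replaced by two links, as follows. Let it go from $x$ to $y$, with core $v_0,\dots,v_m$. Let $i$ and $j$ be the first and last indices of vertices of this core at distance less than $R$ from $A$.
\begin{itemize}
\item The first new link goes from $x$ to $A$, and has core $v_0,\dots,v_{\max(i-1,0)}$. It keeps the old stem to $x$, if there is one. Its other stem is a shortest path from $v_{\max(i-1,0)}$ to $A$.
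\item The second goes from $A$ to $y$, and has core $v_{\min(j+1,m)},\dots,v_m$. Its stems are defined symmetrically.
\end{itemize}
The new stems have length at most $R$, no loops arise, and tied links still have one-vertex cores. We repeat this step for as long as possible. Since each new hub lies in a free core, hubs are pairwise at distance at least $R$.

\claim{1}{At every stage, if $Q$ is a subpath of a free core and a link $L$ has distance at most $\mu$ from $Q$, then $Q$ catches $L$.}
It is enough to show that the core of $L$ is within distance $2\mu$ of $Q$. We may assume that some vertex $u$ of a stem of $L$ is within distance $\mu$ of $Q$. Then $u$ has distance at least $R-\mu$ from every hub. The stem has length at most $R$ and ends in a hub, so $u$ is within distance $\mu$ of the core of $L$. Hence (1) holds.

\claim{2}{At every stage, each link has distance more than $\mu$ from each hub not incident with it.}
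Consider the step that creates $A$. A link that is not caught has distance more than $\mu$ from $A$, by (1). Now let $L$ be a new link, and let $A'$ be an old hub not incident with $L$. Every vertex of the core of $L$ has distance at least $R-2\mu$ from $A'$. This is clear if $L$ came from a free link, and otherwise its core is a vertex within distance $2\mu$ of $A$. A stem of $L$ has length at most $R$, and joins such a vertex to a hub at distance at least $R$ from $A'$. So all its vertices have distance at least $(R-2\mu)/2>\mu$ from $A'$. Now (2) follows by induction.

\claim{3}{At every stage, each vertex $v$ of each $P_i$ belongs to at most four of the cores taken from $P_i$.}
When a free link is replaced, the two new cores are disjoint, unless the old core was a single vertex, in which case both new links are tied. So $v$ lies in just one of these cores for as long as it lies in a free one, and in at most two when it first lies in a tied one. If a new hub $A$ later catches tied links with core $v$, then $\dist(v,A)\le2\mu$. Every subsequent hub then has distance at least $R-2\mu>2\mu$ from $v$. Thus the number of cores containing $v$ doubles at most once more, which gives (3).

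\medskip

By (3) and sparseness, every ball of radius $100c$ meets the cores of at most $4\Lambda$ links. In particular there are never more than $4\Lambda n$ links. Each step increases their number, so the process stops. We have already shown (b). Every vertex of a link is within distance $R$ of its core, so (d) holds.

A single vertex catches at most $4\Lambda$ links. By minimality, a new hub catches at most $M+4\Lambda\le 3M/2$, and so has degree at most $3M$. Later steps do not change its degree. In $\Gamma$, a step subdivides at least $M$ edges and identifies the new vertices. If both sides of a cut of the new multigraph contain old vertices, then the cut is at least as large as the corresponding old cut. The only other cut is the one around the new hub, and it has at least $2M$ edges. Since $K\ge M$, this gives (a).

Finally, let $L$ be a link at the last stage. If $L$ is free, its core catches fewer than $M$ links, so by (1) fewer than $M$ links are within distance $\mu$ of its core. Every other vertex of $L$, and every vertex of $L$ if $L$ is tied, is within distance $R$ of one of the two ends of the core. A link within distance $\mu$ of such a vertex has a core vertex within distance $2R+\mu=88c$ of one of those ends, and there are at most $8\Lambda\le M$ such links. This gives (c), and completes the proof of \ref{hubs}.~\bbox

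\section{Reduction to anticomplete paths}\label{sec:sample}

In \ref{hubs}, the connectivity and the number of links near a given link are both about $M$, but the number of links near a given {\em vertex} is only about $\Lambda$. When $M$ is much larger than $\Lambda$, random sampling can exploit the difference.

\begin{thm}\label{reduce}
Let $G$ have $n\ge2$ vertices, let $c,\Lambda\ge1$ be integers, and put
$$\nu=4\Lambda n,\qquad d=\lceil10^4\log\nu\rceil,\qquad M=10^7\Lambda d^3.$$
Suppose that $G$ has a $(100c,\Lambda)$-sparse family of $K\ge M$ $S$-$T$ paths. Then there is a graph $H$ with at most $2\nu$ vertices and maximum degree at most $18d$, and there are $S',T'\subseteq V(H)$, such that:
\begin{itemize}
\item $H$ has at least $K/(36M)$ disjoint $S'$-$T'$ paths; and
\item for every $k$, if $H$ has $k$ pairwise anticomplete $S'$-$T'$ paths, then $G$ has $k$ $S$-$T$ paths pairwise at distance more than $c$.
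\end{itemize}
\end{thm}
\Proof Take $\Gamma$ as in \ref{hubs}. It has at most $\nu$ links and, since its minimum degree is at least two, at most $\nu$ vertices.

A {\em contact} is a set $e$ of two links at distance at most $c$. For each contact $e$, fix a path $Q_e$ of length at most $c$ between its two links, and an end $x_e$ of $Q_e$. A {\em bystander} of $e$ is a link that is not in $e$ and has distance at most $7c$ from $x_e$. Each contact has at most $4\Lambda$ bystanders, and each of them is within distance $8c$ of both links in $e$.

Choose each link independently with probability $p=d/M$. A chosen link is {\em spoiled} if it and some other chosen link are both bystanders of a contact consisting of two chosen links. A chosen link that is not spoiled is {\em good}.

Let $\mac E$ be the event that every link is within distance $8c$ of fewer than $12d$ other chosen links, and every hub is incident with fewer than $18d$ chosen links. The expected numbers are at most $2d$ and $3d$. So $\mac E$ fails with probability at most $2\nu\cdot2^{-12d}<1/4$.

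\claim{1}{Let $F$ be a set of $q$ links. The probability that $\mac E$ holds and $F$ contains fewer than $pq/4$ good links is at most $325\cdot2^{-pq/648}$.}
The probability that fewer than $pq/2$ links of $F$ are chosen is at most $e^{-pq/8}$. So it suffices to bound, by $324\cdot2^{-pq/648}$, the probability that $\mac E$ holds and at least $pq/4$ links of $F$ are spoiled.

Give each link a {\em type} in $\{1,2,3\}$, uniformly and independently. Let $X$ count the chosen links $L\in F$ of type~1 such that $L$ and some chosen link of type~2 are bystanders of a contact consisting of two chosen links of type~3. Fix the set of chosen links, and suppose that $\sigma$ links of $F$ are spoiled. Then $X\le\sigma$, and the expectation of $X$ over the types is at least $\sigma/81$. Hence $X\ge\sigma/162$ with probability at least $1/162$. It is therefore enough to prove that
$$\Pr\big(\mac E\text{ and }X\ge pq/648\big)\le2\cdot2^{-pq/648}.$$

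Now fix the types instead, and reveal which links of type~3 are chosen. We may assume that every link is within distance $8c$ of fewer than $12d$ others among these, because otherwise $\mac E$ fails. Each link is then a bystander of at most $72d^2$ contacts consisting of chosen links of type~3. Call two links {\em partners} if both are bystanders of one such contact. Each link has at most $b=288\Lambda d^2$ partners, and $pb\le1/24000$.

Next reveal which links of type~2 are chosen. Let $Y$ be the sum, over these chosen links, of their numbers of partners in $F$. This is a sum of independent variables in $[0,b]$, with mean at most $pbq\le q/24000$. So
$$\Pr(Y\ge q/4000)\le2^{-q/(4000b)}\le2^{-6pq}.$$
If $Y<q/4000$, then fewer than $q/4000$ links of $F$ have a chosen partner of type~2, and $X$ is the number of these links that have type~1 and are chosen. Revealing the links of type~1, we see that $X\ge pq/648$ with probability at most $2^{-pq/648}$. That establishes (1).

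\medskip

For each integer $j\ge1$, at most $\nu^{2j+2}\le\nu^{4j}$ cuts of $\Gamma$ have size $q$ with $jM\le q<(j+1)M$. For such a cut, $2^{-pq/648}\le2^{-jd/648}\le\nu^{-15j}$. Since $325\sum_{j\ge1}\nu^{-11j}<1/4$, the following holds with probability at least $1/2$: the event $\mac E$ occurs, and every cut with $q$ links contains at least $pq/4$ good links. Fix such an outcome.

Let $e$ be a contact consisting of two good links. It has at most one good bystander, since two would spoil each other. If it has a good bystander $L$ with $\dist(x_e,L)\le2c$, let $C_e=e\cup\{L\}$, and let $Z_e$ be the union of $Q_e$ and a shortest path from $x_e$ to $L$. Otherwise let $C_e=e$ and $Z_e=Q_e$. In both cases $Z_e$ is connected, lies in $N^{2c}[x_e]$, and meets every member of $C_e$.

The vertices of $H$ are the hubs and the good links. We join each hub to the good links incident with it, and we make each $C_e$ a clique. Adjacent links have distance at most $3c$, so by $\mac E$ the maximum degree is at most $18d$. Let $S'$ and $T'$ be the sets of good links incident with $s$ and with $t$ respectively.

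Every cut of $\Gamma$ separating $s$ from $t$ has at least $pK/4$ good links. So there are at least $pK/4$ edge-disjoint $s$-$t$ paths of good links. They give $S'$-$T'$ paths of $H$, and no vertex of $H$ is in more than $9d$ of them. By Menger's theorem, $H$ has at least $pK/(36d)=K/(36M)$ disjoint $S'$-$T'$ paths.

For a path $U$ of $H$, let $\widehat U$ be the union in $G$ of the hubs and links in $U$, together with each $Z_e$ for which at least two members of $C_e$ are in $U$. Then $\widehat U$ is connected, and if $U$ is an $S'$-$T'$ path then $\widehat U$ includes an $S$-$T$ path. So it remains to prove the following.

\claim{2}{If $U,U'$ are anticomplete paths of $H$, then $\dist(\widehat U,\widehat{U'})>c$.}
Two vertices of $H$ whose subgraphs have distance at most $c$ are adjacent in $H$, by \ref{hubs}(b) and the definition of a contact. So if (2) fails, we may assume that some $Z_e$ used in $\widehat U$ is within distance $c$ of a hub of $U'$, a link of $U'$, or some $Z_f$ used in $\widehat{U'}$. Since $C_e$ is a clique meeting $U$, no member of $C_e$ is in $U'$.

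Suppose that $Z_e$ is within distance $c$ of a hub $A$ of $U'$. Each link of $C_e$ is within distance $5c$ of $A$, and so is incident with $A$ by \ref{hubs}(b). One of them is in $U$, a contradiction.

Suppose that $Z_e$ is within distance $c$ of a link $L$ of $U'$. Then $\dist(x_e,L)\le3c$, so $L$ is the unique good bystander of $e$. As $L\notin C_e$, we must have $Z_e=Q_e$. But then $\dist(x_e,L)\le2c$, and so $L\in C_e$, a contradiction.

Finally, suppose that $\dist(Z_e,Z_f)\le c$. Two links of $U'$ meet $Z_f$, and both are within distance $4c+c+2c=7c$ of $x_e$. So $e$ has two good bystanders, which is impossible. Thus (2) holds, and \ref{reduce} follows.~\bbox

\section{Anticomplete paths when the degree is small}\label{sec:anti}

The theorems of~\cite{gkl,hnst} find anticomplete paths, but they lose a factor exponential in a power of the maximum degree, and we cannot afford this when the degree is logarithmic. A polynomial loss is known for bounded degeneracy~\cite{beyond}, which we do not have. In this section we obtain a polynomial loss in general, at the cost of a power of $\log n$ and a second factor of $k$. The plan is to find many paths such that the places where they touch induce a subgraph of small path-width.

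The first lemma is a form of the well-known fact that a minimal linkage has a path-decomposition following its paths. Given disjoint paths $P_1,\dots,P_K$, put two {\em slots} on the first vertex of each. A {\em move} advances one slot by one edge along its path. A vertex is {\em occupied} while some slot is on it.

\begin{thm}\label{sweep}
Let $P_1,\dots,P_K$ be disjoint $S$-$T$ paths in a graph $H$, and suppose that for every vertex $v$ there are no $K$ disjoint $S$-$T$ paths in $H\setminus v$. Then there is a sequence of moves taking all slots to the last vertices of their paths, such that:
\begin{itemize}
\item the two slots of each path are always on equal or consecutive vertices; and
\item every two adjacent vertices of $H$ are occupied simultaneously at some time.
\end{itemize}
\end{thm}
\Proof The hypothesis implies that the paths cover $V(H)$. Suppose that both slots of $P_i$ are on $x_i$, for each $i$, and that not every $x_i$ is last. Make a digraph on the indices $i$ for which $x_i$ is not last, with an arc $ij$ whenever $x_i$ has a neighbour on $P_j$ after $x_j$ (loops are allowed). Let $I$ be a strong component that no arc leaves.

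Let $i\in I$, and let $y$ be a neighbour of $x_i$ that lies on some $P_j$ after $x_j$. Then $j\in I$, and the arc $ij$ is in a directed cycle. For each arc $ab$ of this cycle, join the part of $P_a$ up to $x_a$ to the final part of $P_b$ starting at a neighbour of $x_a$ after $x_b$; for the arc $ij$, use the neighbour $y$. Together with the untouched paths, this gives $K$ disjoint $S$-$T$ paths. They cover $V(H)$, so $y$ is the successor of $x_j$.

Now advance one slot of $P_i$ for each $i\in I$, and then advance the other slot of $P_i$ for each $i\in I$. By the previous paragraph, when $x_i$ is vacated, each of its neighbours has already been reached by a slot. Repeat until all slots are on last vertices. The second bullet holds for an edge just before the first of its ends is vacated, or at the end if neither is. The lemma follows.~\bbox

By the first bullet, each vertex is occupied during an interval of time. So the occupied sets, in order, form a path-decomposition of $H$.

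One of the paths $P_i$ might pass next to a large part of an occupied set, and then sampling a few of these paths would not make the path-width small. We avoid this with a random walk that tends to get stuck on any long-lived vertex it passes.

\begin{thm}\label{walk}
In the situation of \ref{sweep}, let $H$ have at most $n$ vertices and maximum degree at most $D$, where $n\ge2$ and $D\ge1$. There is an integer $h=O(D^5\log n)$, depending only on $n$ and $D$, and a random walk $\omega$ from $S$ to $T$, such that:
\begin{itemize}
\item each vertex belongs to $\omega$ with probability at most $18D/K$; and
\item if $W$ is the set of vertices occupied at some time, then with probability at least $1-n^{-10}$, at most $h$ vertices of $N[W]$ belong to $\omega$.
\end{itemize}
\end{thm}
\Proof Let $\theta=1/(16(D+1))$. Put a token in one of the $2K$ slots, uniformly at random; it travels with its slot. A {\em shuffle at $u$} is the following operation. If the token's slot is on a vertex of $N[u]$, then with probability $\theta$ the token is {\em transferred}, through $u$, to a uniformly random slot among those currently on $N[u]$. There are at most $2D+2$ such slots.

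Whenever a slot moves from $u$ to $u'$, we perform a shuffle at $u$ just before the move, and a shuffle at $u'$ just after it. The first is that slot's {\em departure shuffle} from $u$. There are at most four shuffles at each vertex. Let $\omega$ be the walk traced by the token.

Shuffles are symmetric, so the token's slot is uniformly distributed at all times. For the same reason, the process run backwards has the same description, with the sequence of moves reversed. The token can reach a vertex $v$ in four ways:
\begin{itemize}
\item by starting there, with probability at most $1/K$;
\item in one of at most two moves, each with probability $1/(2K)$;
\item by landing there in one of at most $4(D+1)$ shuffles, each with probability at most $1/K$;
\item by passing through $v$ in one of at most four shuffles, each with probability at most $(D+1)/K$.
\end{itemize}
The total is at most $(8D+10)/K\le18D/K$.

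Now let $W$ be the occupied set at time $\tau$. We consider the part of $\omega$ before $\tau$. If $u\in N[W]\setminus W$ is occupied before $\tau$, then it is vacated before $\tau$, and each of its neighbours in $W$ is occupied just before it is vacated. At a time before $\tau$, call a slot {\em promising} if it is on $W$, or if it is on some $u\in N[W]\setminus W$ and its departure shuffle from $u$ is still to come.

\claim{1}{If the token is in a promising slot, then with conditional probability at least $\theta^2/(4(2D+2)^2)$ it is moved or transferred at most three more times before $\tau$.}
A slot on $v\in W$ can move before $\tau$ only to the successor $v^+$ of $v$, because $v$ is still occupied at time $\tau$. If the token is in such a slot, we ask that it is not transferred again before $\tau$.

Otherwise it is on some $u\notin W$ with a neighbour $v\in W$. If its slot will be the first to leave $u$, we ask that in the departure shuffle it is transferred to the other slot, which is on $u$ at that time. In the departure shuffle of the last slot to leave $u$, we ask that it is transferred to a slot on $v$. We ask that there is no other transfer before $\tau$.

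Each of the at most two prescribed transfers has probability at least $\theta/(2D+2)$. The only other shuffles that could affect the token are at vertices of $N[\{u,v,v^+\}]$, and there are at most $12(D+1)$ of them. With probability at least $1/4$, none of them transfers it. Hence (1) holds.

\medskip

A {\em trial} is either a move that takes the token onto $N[W]$, or a transfer of the token in a shuffle at some $w$ for which a slot is currently on $N[w]\cap N[W]$. Apart from its first vertex, $\omega$ acquires vertices of $N[W]$ only in trials, and at most two in each.

\claim{2}{After each trial before $\tau$, the token is in a promising slot with conditional probability at least $1/(2D+2)$.}
This is certain for a move. For a transfer through $w$, whether it is a trial does not depend on the slot in which the token lands. So it suffices to find one slot on $N[w]$ that is promising after the shuffle. Take a slot on $N[w]\cap N[W]$. It is promising, unless it is on $w$, and $w\notin W$, and this is its departure shuffle. In that case, either the other slot of the same path is on $w$ and is promising, or $w$ is about to be vacated and some neighbour of $w$ in $W$ is occupied. So (2) holds.

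\medskip

Let $\gamma=\theta^2/(4(2D+2)^3)$, so that $1/\gamma=O(D^5)$. By (1) and (2), each trial is followed by at most three more before $\tau$, with conditional probability at least $\gamma$. Hence there are more than $4j$ trials before $\tau$ with probability at most $(1-\gamma)^j$. This is at most $n^{-10}/2$ for some $j=O(D^5\log n)$. By reversibility the same bound applies to the part of $\omega$ after $\tau$, and so $h=16j+2$ satisfies \ref{walk}.~\bbox

An edge is {\em crossing} for a set of disjoint paths if its ends lie in different members of the set. The next lemma is the contraction argument of~\cite{gkl,hnst}, applied to sets of size $z$.

\begin{thm}\label{contract}
Let $\mac P$ be a set of $q$ disjoint induced $S$-$T$ paths in a graph $H$. Let $\mac C$ be a family of pairwise anticomplete sets of vertices, each of size at most $z$, where $z\ge1$. Then there is a set of at least $q/z$ disjoint induced $S$-$T$ paths, such that each of its crossing edges is crossing for $\mac P$ and is not contained in a member of $\mac C$.
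\end{thm}
\Proof Delete all vertices that are not in the paths of $\mac P$, from $H$ and from the members of $\mac C$. Let $S_0,T_0$ be the sets of first and last vertices of these paths. Let $J$ consist of the paths, together with all edges contained in members of $\mac C$. Contract each component of $J[C]$, for each $C\in\mac C$. Each resulting vertex meets at most $z$ of the paths. By Menger's theorem, applied to the contracted graph, $J$ has at least $q/z$ disjoint $S_0$-$T_0$ paths, no two of which meet the same contracted component.

Let $uv$ be a crossing edge of $H$ for the new paths. It is not contained in a member of $\mac C$. Since the members are pairwise anticomplete, we may assume that $v$ is in none of them. Then the only edges of $J$ at $v$ are those of its old path, and the new path through $v$ uses all of them: it can start or end at $v$ only if the old path does. So $uv$ is not an edge of an old path. The old paths are induced, and so $uv$ is crossing for $\mac P$.

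Finally, replace each new path by an induced path with the same ends, using a subset of its vertices. No crossing edge is created, and \ref{contract} follows.~\bbox

\begin{thm}\label{anti}
There is an absolute constant $C$ with the following property. Let $H$ have at most $n$ vertices and maximum degree at most $D$, where $n\ge2$ and $D\ge1$. If $H$ has $K\ge Ck^2D^{56}(\log n)^{15}$ disjoint $S$-$T$ paths, then it has $k$ pairwise anticomplete $S$-$T$ paths.
\end{thm}
\Proof Deleting vertices, we may assume that the hypothesis of \ref{sweep} holds. Take $h$ and $\omega$ as in \ref{walk}, and put
$$h'=(D+1)h,\qquad w=\lceil10h'\log n\rceil,\qquad z=24wD(D+1),\qquad q=\lceil11kz^3\log n\rceil.$$
Then $h'=O(D^6\log n)$ and $q=O(kD^{24}(\log n)^7)$. So if $C$ is large enough, $K\ge36D^2h'q^2$; in particular $q\le n$.

Let $\omega_1,\dots,\omega_q$ be independent copies of $\omega$. Let $B$ be the set of vertices $v$ such that at least two of these walks meet $N[v]$.

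\claim{1}{With probability at least $1/2$, every occupied set contains at most $w$ vertices of $B$, and every vertex is in at most $11\log n$ of the walks.}
Fix an occupied set $W$. Let $X_i$ be the set of $v\in W$ such that $\omega_i$ meets $N[v]$. With probability at least $1-qn^{-10}$, every $X_i$ has size at most $h'$. Call $i$ {\em bad} if $X_i$ meets some $X_j$ with $j<i$ and $|X_j|\le h'$. Given the earlier walks, this requires $\omega_i$ to meet a fixed set of at most $(D+1)qh'$ vertices. So it has conditional probability at most $36D^2qh'/K\le1/q$. The number of bad indices is therefore dominated by a binomial variable of mean one, and is less than $10\log n$ with probability at least $1-n^{-10}$.

Suppose that both events occur. Every vertex of $B\cap W$ is in $X_i$ for some bad $i$, so $|B\cap W|\le w$. Of the walks containing a given vertex of $W$, all but the first have bad indices, so there are at most $11\log n$ of them. There are at most $2n+1$ occupied sets, they cover $V(H)$, and $(2n+1)(n+1)n^{-10}<1/2$. This gives (1).

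\medskip

Fix such walks. Choose an induced path $Q_i$ with the same ends as $\omega_i$, using only vertices of $\omega_i$. Let $S_0,T_0$ be the sets of first and last vertices of the paths $Q_i$, and let $H'$ be the subgraph induced on the union of their vertex sets. By (1) and Menger's theorem, $H'$ has a set $\mac P$ of at least $q/(11\log n)\ge kz^3$ disjoint $S_0$-$T_0$ paths, and we may take them to be induced.

If $v\in V(H')\setminus B$, then $v$ lies in only one $Q_i$, and the edges of $H'$ at $v$ are exactly the edges of $Q_i$ at $v$. An $S_0$-$T_0$ path of $H'$ through $v$ uses all of them. So every crossing edge of $\mac P$ has both ends in $B$.

By (1), $H[B]$ has path-width less than $w$. Take a tree-partition of $H[B]$ with parts of size at most $24wD$, and root the tree. For each node $x$, let $C_x$ consist of the part indexed by $x$, together with its neighbours in the parts indexed by children of $x$. Then $|C_x|\le z$, and every edge of $H[B]$ is contained in some $C_x$. If $x,y$ are distinct and their depths are congruent modulo three, then $C_x,C_y$ are anticomplete.

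Apply \ref{contract} three times, once for each residue. This leaves at least $k$ disjoint $S$-$T$ paths with no crossing edge, as \ref{anti} requires.~\bbox

\section{The coarse Menger theorems}\label{sec:main}

We can now put the pieces together.

\medskip

\noindent{\bf Proof of \ref{core}.}\ \ Let the family have $K$ paths, and let $\lambda=\log\Lambda n$. In \ref{reduce} we have $d=O(\lambda)$ and $M=O(\Lambda\lambda^3)$, so $K\ge M$ if $C$ is large. We obtain a graph $H$ with at most $8\Lambda n$ vertices, maximum degree $O(\lambda)$, and at least $K/(36M)$ disjoint $S'$-$T'$ paths. For \ref{anti} to apply to $H$, it suffices that this last number is at least a large constant times $k^2\lambda^{71}$, and this holds if $C$ is large. So $H$ has $k$ pairwise anticomplete $S'$-$T'$ paths, and \ref{reduce} turns them into the paths we want.~\bbox

\noindent{\bf Proof of \ref{degree}.}\ \ Let $\Lambda=\min(n,(\Delta+1)^{100c})$, so that $\log\Lambda n\le2\log n$. Every family of disjoint paths is $(100c,\Lambda)$-sparse. The result follows from \ref{core} and Menger's theorem.~\bbox

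For general graphs we have to construct a sparse family. We do so by linear programming duality and threshold rounding, a standard method that is used for related purposes in~\cite{ccal}. Smoothing the weights first ensures that no single path returns too often to one ball.

\begin{thm}\label{sparse}
Let $r,m,K\ge1$ be integers, let $G$ have $n\ge2$ vertices, and let $\alpha=(2n)^{1/m}$. Suppose that no set of at most $K$ balls of radius $(m+2)r$ meets every $S$-$T$ path. Then there is an $(r,\Lambda)$-sparse family of $K$ $S$-$T$ paths, where $\Lambda=O(r\alpha^2(m+\log n))$.
\end{thm}
\Proof Let $b=(2r+1)\alpha^2$ and $\beta=((m+2)r+1)\alpha^2$. Call an $S$-$T$ path {\em tame} if it has at most $b$ vertices in each ball of radius $r$.

\claim{1}{For every probability distribution $\pi$ on $V(G)$, there is a tame path $P$ with $\sum_x\pi(x)\,|V(P)\cap N^r[x]|\le4\beta/K$.}
Let $\pi'$ be the average of $\pi$ and the uniform distribution, and define
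$$y(v)=\pi'(N^r[v]),\qquad z(v)=\max_u\ y(u)\,\alpha^{-\dist(u,v)/r}.$$
Then $1/(2n)\le y(v)\le z(v)\le1$, and $z(v')\le\alpha^{\dist(v,v')/r}z(v)$ for all $v,v'$. The {\em weight} of a path is the sum of $z$ over its vertices. Let $P$ be an $S$-$T$ path of minimum weight $\delta$. The sum in (1) equals $\sum_{v\in V(P)}\pi(N^r[v])$, which is at most $2\delta$.

On the ball $N^r[x]$, the values of $z$ lie between $z(x)/\alpha$ and $\alpha z(x)$. Any two vertices of this ball are joined within it by a path with at most $2r+1$ vertices. By minimality, $P$ has at most $(2r+1)\alpha^2$ vertices in the ball, and so $P$ is tame. It remains to show that $\delta\le2\beta/K$.

Call $u$ a {\em peak} if $z(u)=y(u)$. Given $v$, let $u$ attain the maximum in the definition of $z(v)$. Since $z(v)\ge1/(2n)$, we have $\dist(u,v)\le mr$. Every vertex $x$ of a shortest path between $v$ and $u$ satisfies $z(x)\le\alpha^{\dist(u,v)/r}z(v)=y(u)$. In particular $u$ is a peak.

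Go through the peaks in non-increasing order of $y$, keeping each one that has distance more than $2r$ from all those already kept. Let $\Pi$ be the set of peaks kept. Their balls of radius $r$ are disjoint, so $\sum_{p\in\Pi}y(p)\le1$. Each peak $u$ is within distance $2r$ of some $p\in\Pi$ with $y(p)\ge y(u)$, and $z\le\alpha^2y(p)$ on $N^{2r}[p]$. Consequently every vertex $v$ is joined to some $p(v)\in\Pi$ by a walk of length at most $(m+2)r$ on which $z\le\alpha^2y(p(v))$.

Let $f(v)$ be the minimum weight of a path from $S$ to $v$, and let $0<\theta\le\delta$. On any $S$-$T$ path, the first vertex $v$ with $f(v)\ge\theta$ satisfies $f(v)-z(v)<\theta$. The walk from $v$ to $p=p(v)$ then shows that $|f(p)-\theta|\le\beta y(p)$. Thus the balls of radius $(m+2)r$ centred at those $p\in\Pi$ with $|f(p)-\theta|\le\beta y(p)$ meet every $S$-$T$ path. By hypothesis there are more than $K$ of them. Integrating over $\theta$ gives $K\delta\le\sum_{p\in\Pi}2\beta y(p)\le2\beta$, and so (1) holds.

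\medskip

By (1) and the minimax theorem, there is a random tame path whose expected number of vertices in each ball of radius $r$ is at most $4\beta/K$. Take $K$ independent copies, and let $\Lambda=\lceil\max(24\beta,\,b\log2n)\rceil$. For each ball, the total count is a sum of independent variables in $[0,b]$ with mean at most $4\beta$. So it exceeds $\Lambda$ with probability at most $2^{-\Lambda/b}\le1/(2n)$. A union bound over the $n$ balls completes the proof of \ref{sparse}.~\bbox

\noindent{\bf Proof of \ref{general}.}\ \ We may assume that $m\le\log n$, since replacing a larger $m$ by $\lfloor\log n\rfloor$ decreases the radius and changes $n^{2/m}$ by a bounded factor. Let $G^c$ be the graph on $V(G)$ in which distinct vertices are adjacent if their distance in $G$ is at most $c$.

For $r=200$, the bound in \ref{sparse} is $\Lambda=O(n^{2/m}\log n)$, and it does not depend on $K$. Let $K$ be the number of paths that \ref{core} requires for this $\Lambda$, so that $K=O(k^2n^{2/m}(\log n)^{75})$.

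Suppose that some set of at most $K$ balls of $G^c$, of radius $200(m+2)$, meets every $S$-$T$ path of $G^c$. These are balls of $G$ of radius $200(m+2)c\le600mc$, and they meet every $S$-$T$ path of $G$. So the second outcome holds.

Otherwise, \ref{sparse} gives a $(200,\Lambda)$-sparse family of $K$ $S$-$T$ paths in $G^c$. By \ref{core}, there are $k$ $S$-$T$ paths in $G^c$ pairwise at distance more than two in $G^c$. Their vertex sets pairwise have distance more than $2c$ in $G$. Replace each of their edges by a path of $G$ of length at most $c$. Every new vertex is within distance $c/2$ of an old vertex of the same path. So the resulting walks include $k$ $S$-$T$ paths of $G$ pairwise at distance more than $c$, and the first outcome holds.~\bbox

\section{An algorithm, and some questions}

It is NP-complete to decide whether there are $k$ $S$-$T$ paths pairwise at distance more than $c$, for all fixed $k,c\ge2$~\cite{bm}. Nevertheless, one of the outcomes of \ref{degree} can be found in expected polynomial time, perhaps with a larger constant $C$.

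A maximum flow computation gives either the separator or the initial paths. The construction in \ref{hubs} is greedy and takes polynomially many steps. The vertices to be deleted at the start of \ref{anti} can be found one at a time by flow computations, and \ref{sweep} and \ref{contract} are constructive. A tree-partition with parts of size $O(wD)$ can be computed from the path-decomposition~\cite{bgj}. The random choices in \ref{reduce} and \ref{anti} each succeed with probability at least $1/2$. The final paths are easy to check, so we repeat until they are correct.

Two questions remain open. First, for bounded degree, is the true bound in \ref{degree} $O(k\log n)$? The factor $k^2$ arises only in \ref{anti}, because the reduction \ref{reduce} is linear in the number of paths. Second, in general graphs, do polylogarithmically many balls suffice when the radius is independent of $n$? We have not been able to prove this. Taking $m$ about $\log n/\log\log n$ in \ref{general} gives polylogarithmically many balls, but their radius is $O(c\log n/\log\log n)$. The loss occurs in \ref{sparse}, and it comes from paths that return to the same ball many times.

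\end{document}
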